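\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tc}{\tilde c}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The realisation number of a rigid graph:\\ a formula, a sharp lower bound and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{realisation number} of a rigid graph counts, up to congruence, the complex planar frameworks with the same edge lengths as a generic one. Dewar, Grasegger, Schicho, Tewari and Warren computed it by a recursive reduction to minimally rigid graphs. We give a single combinatorial formula, valid for every rigid graph, in terms of a matroid on the $m$ components of the rigidity matroid. The formula can be evaluated in time $4^m n^{O(1)}$ for a graph with $n$ vertices. We show that the problem is \#P-complete, and that the exponential dependence on $m$ is necessary under the counting exponential time hypothesis. We also prove a sharp lower bound for all rigid graphs, which contains the conjecture of Jackson and Owen that a minimally rigid graph has at least $2^{n-3}$ realisations. The hardness result extends to the sphere and to every higher dimension.
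\end{abstract}

\section{Introduction}

Place the vertices of a graph $G$ at generic points of the plane and record the lengths of its edges. The graph is \emph{rigid} if, up to congruence, only finitely many placements have these lengths. It is \emph{minimally rigid} if moreover no edge can be spared. Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam} showed that a graph with $n\ge2$ vertices is minimally rigid exactly when it has $2n-3$ edges and no $k\geq2$ vertices span more than $2k-3$ of them. Counting the placements in $\C^2$ gives an invariant of a rigid graph, its \emph{realisation number} $c_2(G)$.

For minimally rigid graphs, Capco et al.\ \cite{CGG} found a recursion for $c_2(G)$, and Clarke et al.\ \cite{Trop} expressed it through the cycle matroid of $G$. Jackson and Owen \cite{JO} determined $c_2(G)$ when the rigidity matroid is connected, and posed the general case as their Problem~8.1. Dewar, Grasegger, Schicho, Tewari and Warren \cite{DGSTW} gave an algorithm for all rigid graphs. It combines a formula for 2-vertex cuts from \cite{JO} with the identity
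\begin{equation}\label{eq:old}
 c_2(G)=c_2(H)\prod_i \frac{c_2(G_i)}{c_2(H_i)}.
\end{equation}
Here $e$ is an edge for which $G-e$ is not rigid, the $G_i$ are the maximal rigid subgraphs of $G-e$, each $H_i$ is a minimally rigid spanning subgraph of $G_i$, and $H=e\cup\bigcup_iH_i$. The graph $H$ has as many vertices as $G$, and is passed to the exponential algorithm of \cite{CGG}.

In this paper we replace this recursion by one formula, and we determine the computational complexity of Jackson and Owen's problem. We also prove their conjecture \cite[Section~8]{JO} that $c_2(G)\ge2^{n-3}$ for every minimally rigid graph. They had proved it for planar graphs, and Dewar, Nixon and Smith \cite{DNS} recently proved an analogue for triangulated spheres in dimension three.

\subsection{Definitions}

A \emph{realisation} of $G=(V,E)$ is a map $p\colon V\to\C^d$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. Two realisations are \emph{equivalent} if they give each edge $uv$ the same squared length $\sum_k(p_k(u)-p_k(v))^2$, and \emph{congruent} if they differ by an element of $O(d,\C)\ltimes\C^d$. For a graph that is rigid in dimension $d$, we write $c_d(G)$ for the number of congruence classes of realisations equivalent to a generic one. This does not depend on the generic realisation \cite{JO,DNS}. Unless we say otherwise, $d=2$. In particular, a triangle has $c_2=1$.

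Let $G$ be rigid. Its \emph{components} are the subgraphs $G_1,\dots,G_m$ formed by the connected components of its rigidity matroid, and we write $V_i=V(G_i)$. A component is \emph{trivial} if it is a single edge. The number $m$ is odd (see Lemma~\ref{lem:comp}), say $m=2g+1$. Writing $\omega(H)$ for the number of connected pieces of a graph $H$, we put
\[
 b(G):=\sum_{G_i\text{ non-trivial}}\Big(1+\sum_{\{u,v\}\subset V_i}\big(\omega(G_i-u-v)-1\big)\Big).
\]
The \emph{incidence graph} $B$ is the bipartite graph on $[m]\sqcup V$ with an edge $iv$ whenever $v\in V_i$. Call $I\subseteq[m]$ a \emph{basis} if one can turn $B$ into a spanning tree by deleting one edge at each $i\in[m]\setminus I$. We shall see that these sets are the bases of a matroid $N_G$ of rank $g+1$, the \emph{component matroid} of $G$.

A \emph{flag} of a matroid on a finite set $S\subset\mathbb N$ is an ordered partition $(X_1,\dots,X_r)$ of $S$ such that $X_1\cup\dots\cup X_k$ is a flat of rank $k$ for $0\le k\le r$. The \emph{intersection graph} of two partitions of $S$ is the bipartite multigraph on their blocks in which each $e\in S$ is an edge joining the two blocks that contain it. A pair of flags is \emph{good} if
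\begin{itemize}
\item its intersection graph is a tree, and
\item whenever a block $X$ precedes a block $Y$ of the same flag, the largest edge of the path from $X$ to $Y$ is in an odd position on that path.
\end{itemize}
For matroids $M,M'$ on $S$, let $M*M'$ be the number of good pairs consisting of a flag of $M$ and a flag of $M'$. Good pairs are a version of the arboreal pairs of \cite{AEP,Trop}. When the two ranks sum to $|S|+1$, the number $M*M'$ is the flip product of \cite{Flip}.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Every rigid graph $G$ with at least three vertices satisfies
\[
 c_2(G)=2^{b(G)-1}\,(N_G*N_G).
\]
\end{theorem}

The two extreme cases are known. If $G$ is minimally rigid, then $b(G)=0$ and $N_G$ is the cycle matroid, and we obtain the formula of \cite{Trop}. If $m=1$ we obtain the formula of \cite{JO}, which is used in the proof. In general, the only factor that is hard to evaluate lives on a set of size $m$, however large the components are.

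\begin{theorem}\label{thm:bound}
Let $G$ be a rigid graph with at least three vertices and with $2g+1$ components. Then
\[
 2^{b(G)+g-1}\le c_2(G)\le 2^{b(G)-1}\binom{2g}{g},
\]
and the lower bound is attained for all possible values of $b(G)$ and $g$. In particular, every minimally rigid graph with $n\geq3$ vertices has $c_2(G)\ge 2^{n-3}$.
\end{theorem}

The substance here is the lower bound; the upper bound is a direct extension of that of Borcea and Streinu \cite{BS}. Together they give $\kappa\le\log_2c_2(G)\le2\kappa$ for $\kappa=b(G)+g-1$, which is computable in polynomial time. The exact value is much harder to find. The \emph{counting exponential time hypothesis} (\#ETH) states that, for some $\delta>0$, the satisfying assignments of 3-CNF formulas in $k$ variables cannot be counted in time $O(2^{\delta k})$.

\begin{theorem}\label{thm:complexity}
Consider the problem of computing $c_2(G)$ for a rigid graph $G$ with $n$ vertices and $m$ components.
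\begin{enumerate}[label=(\roman*)]
\item It is solved by a deterministic combinatorial algorithm in time $4^mn^{O(1)}$.
\item It is \#P-complete under Turing reductions, even for minimally rigid graphs.
\item Under \#ETH it cannot be solved in time $2^{o(m)}n^{O(1)}$, even for minimally rigid graphs.
\end{enumerate}
\end{theorem}

The extension of \eqref{eq:old} to higher dimensions was left open in \cite{DGSTW}. The identity does extend. However, in the plane a graph with no essential edge and no 2-vertex cut has realisation number $1$, whereas for $d\ge3$ the corresponding graphs are already hard. We write $r_d$ for the rank in the $d$-dimensional rigidity matroid. A graph is \emph{redundantly $d$-rigid} if it stays $d$-rigid after deleting any one edge.

\begin{theorem}\label{thm:high}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $G$ be a $d$-rigid graph whose edges are partitioned into subgraphs $G_1,\dots,G_m$ with $r_d(G)=\sum_ir_d(G_i)$. Let $H_i$ be a maximal independent spanning subgraph of $G_i$, and let $F_i$ be a minimal set of new edges on $V(G_i)$ that makes $G_i$ $d$-rigid. Then $H=\bigcup_iH_i$ is minimally $d$-rigid, and
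\[
 c_d(G)=c_d(H)\prod_{i=1}^m\frac{c_d(G_i+F_i)}{c_d(H_i+F_i)}.
\]
\item For each fixed $d\ge3$, computing $c_d$ is \#P-hard for minimally $d$-rigid graphs, and also for $(d+1)$-connected redundantly $d$-rigid graphs.
\end{enumerate}
\end{theorem}

We do not obtain an analogue of Theorem~\ref{thm:main} for $d\ge3$, where a combinatorial characterisation of rigidity itself is an open problem.

\subsection{Examples}

\begin{example}
Join two disjoint complete graphs, each with at least four vertices, by three disjoint edges. The components are the two complete graphs and the three edges, so $m=5$ and $b(G)=2$. Apart from leaves, $B$ consists of three paths with the same ends, and $N_G$ is the uniform matroid of rank $3$ on five elements. It has six good pairs of flags. Hence $c_2(G)=12$, in agreement with \cite[Theorem~6.9]{JO}. This graph attains the upper bound of Theorem~\ref{thm:bound}.
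\end{example}

\begin{example}\label{ex:sharp}
Let $b,g\ge0$, not both zero. Start with an edge, glue $b$ copies of $K_4$ along it, and then add $g$ vertices of degree two, one at a time. The resulting graph has $2g+1$ components and $b(G)=b$. The first of the $b+g$ steps produces a complete graph, and each later step doubles the realisation number. So $c_2(G)=2^{b+g-1}$, the lower bound of Theorem~\ref{thm:bound}.
\end{example}

\subsection{Structure of paper and notation}

Section~\ref{sec:background} collects the tools. Theorems~\ref{thm:main}, \ref{thm:bound} and~\ref{thm:complexity} are proved in Sections~\ref{sec:main}, \ref{sec:bound} and~\ref{sec:complexity}. Section~\ref{sec:other} treats the sphere and proves Theorem~\ref{thm:high}.

Vectors in $\C^m$ are multiplied and inverted coordinatewise. For a linear subspace $L\subseteq\C^m$, we write $L_S$ for its projection to the coordinates in $S$. The \emph{matroid of $L$} has rank function $S\mapsto\dim L_S$. A property holds for a \emph{general} point if it holds on a dense Zariski open set.

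\section{Background on rigidity theory}\label{sec:background}

\subsection{Combinatorial rigidity}

A set of edges is independent in the \emph{rigidity matroid} if no $k\ge2$ vertices span more than $2k-3$ of its edges. A graph with $n\ge2$ vertices is rigid exactly when this matroid has rank $2n-3$. We use the following known facts.

\begin{lemma}\label{lem:comp}
Let $G$ be a rigid graph with $n$ vertices and components $G_1,\dots,G_m$.
\begin{enumerate}[label=(\roman*)]
\item \textup{\cite[Section~3]{JJ}} Each $G_i$ is rigid, and $\sum_i(2|V_i|-3)=2n-3$.
\item \textup{\cite[Section~7]{JO}} If $G_i$ is non-trivial, then $\log_2c_2(G_i)=\sum_{\{u,v\}\subset V_i}(\omega(G_i-u-v)-1)$.
\end{enumerate}
\end{lemma}

By (i), $m=2g+1$ is odd, and the connected graph $B$ has $\sum_i|V_i|=(n+m-1)+g$ edges. Independence in the rigidity matroid can be tested in polynomial time, so the components and $b(G)$ can be found in polynomial time.

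\subsection{Algebraic geometry and rigidity}

A \emph{direct isometry} is an element of $SO(2,\C)\ltimes\C^2$. Let $\tc(H)$ be the number of realisations of a rigid graph $H$ that are equivalent to a generic one, counted up to direct isometries. Thus $\tc(H)=1$ for a single edge, and $\tc(H)=2c_2(H)$ otherwise.

A \emph{tight decomposition} of a graph $G=(V,E)$ is a partition of $E$ into rigid subgraphs $G_1,\dots,G_m$ whose vertex sets $V_i$ cover $V$ and satisfy $\sum_i(2|V_i|-3)=2|V|-3$. A \emph{shape} is a tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of realisations $\sigma_i\colon V_i\to\C^2$, which need not agree on shared vertices. It is \emph{generic} if all its coordinates together are algebraically independent. An \emph{assembly} of $\sigma$ is a realisation of $G$ whose restriction to each $V_i$ is the image of $\sigma_i$ under a direct isometry.

The \emph{assembly number} $\nu$ is the number of assemblies of a generic shape, up to direct isometries. It is well defined, since any two generic shapes are conjugate under a field automorphism of $\C$.

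\begin{lemma}\label{lem:assembly}
Let $G$ have a tight decomposition with assembly number $\nu$. If $\nu\neq0$, then $G$ is rigid. If $G$ is rigid, then $\tc(G)=\nu\prod_i\tc(G_i)$.
\end{lemma}

\begin{proof}
The squared edge lengths of an assembly of a generic shape have transcendence degree $\sum_i(2|V_i|-3)=2|V|-3$ over $\Q$. For any realisation, this degree is at most the rank of the rigidity matroid. This proves the first claim.

Let $G$ be rigid, let $p$ be generic, and let $K$ be the field generated by the squared edge lengths of $p$. It has transcendence degree $2|V|-3$. Sort the realisations equivalent to $p$ according to the classes, up to direct isometries, of their restrictions to $G_1,\dots,G_m$. There are $\prod_i\tc(G_i)$ tuples of classes to consider. If a shape $\sigma$ represents such a tuple, the corresponding realisations are exactly the assemblies of $\sigma$. So it suffices to show that every tuple has a generic representative.

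Start with any representative $\sigma'$. Obtain $\sigma$ by moving each $\sigma'_i$ by a direct isometry, where the $3m$ parameters of these isometries are algebraically independent over $\Q(\sigma')$. Each $\sigma'_i$ has an edge of non-zero squared length, so its orbit has dimension $3$. Hence $\sigma$ has transcendence degree $3m$ over $\Q(\sigma')$, and at least $3m$ over the subfield $K$. As $K\subseteq\Q(\sigma)$, the transcendence degree of $\Q(\sigma)$ over $\Q$ is at least $2|V|-3+3m=\sum_i2|V_i|$. So $\sigma$ is generic.
\end{proof}

We need two ways of counting intersections in an algebraic torus. Both use Kleiman's theorem \cite{Kle}: general translates of subvarieties of a torus meet in the expected dimension, and their smooth loci meet transversally. The first lemma is essentially contained in \cite{Flip}. We include a proof to match our definition of $M*M'$.

\begin{lemma}\label{lem:hadamard}
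Let $L,L'\subseteq\C^m$ be linear subspaces with matroids $M,M'$ and $\dim L+\dim L'=m+1$. For general $\lambda\in\C^m$, the equation $xy=\lambda$ has exactly $M*M'$ solutions $(x,y)\in L\times L'$, up to the scaling $(x,y)\mapsto(sx,s^{-1}y)$ with $s\in\C^*$.
\end{lemma}

\begin{proof}
If one of the matroids has a loop, both numbers are zero. Otherwise we are intersecting $L$ with a general translate of $(L')^{-1}$ in the torus $(\C^*)^m/\C^*$. The number of points is the degree of the stable intersection of the two tropicalisations \cite[Section~3.6]{MS}. The tropicalisation of $L$ has one maximal cone, of weight one, for each flag of $M$ \cite{AK}. This cone consists of the vectors that are constant on blocks and weakly decreasing along the flag. Its faces correspond to coarser partitions.

We apply the fan displacement rule with the vector $w=(2^e)_{e\in[m]}$. Suppose that $w=\alpha+\beta$, where $\alpha$ and $\beta$ lie in cones of the fans of $M$ and $M'$. A cycle in the intersection graph of the two partitions would give a vanishing alternating sum of distinct powers of $2$. So this graph is a forest with $m$ edges and at most $m+1$ nodes. It is therefore a tree, and both cones are maximal. On a tree, any integer edge weights are sums of integer node weights. So the cones meet transversally with lattice index one, and $w$ is an admissible displacement.

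Finally, take any pair of flags whose intersection graph is a tree. The equation $w=\alpha+\beta$ has a solution that is constant on blocks, unique up to adding a constant to $\alpha$ and subtracting it from $\beta$. The difference of the values on two blocks $X,Y$ of one flag is the alternating sum of $w$ along the path from $X$ to $Y$. It is positive exactly when the largest edge is in an odd position. So the contributing pairs of cones are the good pairs.
\end{proof}

We normalise the mixed volume in $\R^D$ by $\MV([0,e_1],\dots,[0,e_D])=1$. It is translation invariant and multilinear for Minkowski sums. It vanishes if one polytope is a point, or if all lie in one hyperplane. If $v\in\Z^D$ is primitive and $\pi$ is the projection along $v$, then
\begin{equation}\label{eq:project}
 \MV([0,v],P_2,\dots,P_D)=\MV(\pi P_2,\dots,\pi P_D),
\end{equation}
where the right side refers to the lattice $\Z^D/\Z v$.

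\begin{lemma}\label{lem:bernstein}
For $k\in[D]$, let $\pi_k\colon Y_k\to T=(\C^*)^D$ be a morphism from an algebraic set of pure dimension $D-1$. Let $P_k$ be the Newton polytope of a Laurent polynomial defining the divisor $\pi_{k*}[Y_k]$. For general $\tau_1,\dots,\tau_D\in T$, the number of tuples $(y_1,\dots,y_D)$ with $\tau_1\pi_1(y_1)=\dots=\tau_D\pi_D(y_D)$ is $\MV(P_1,\dots,P_D)$.
\end{lemma}

Here $\pi_{k*}[Y_k]$ is the sum of the hypersurfaces dominated by the irreducible components of $Y_k$, each weighted by the degree of the map onto it.

\begin{proof}
By Kleiman's theorem, the solutions avoid any prescribed subset of $Y_k$ whose image has dimension less than $D-1$. By multilinearity we may thus assume that each $Y_k$ is an irreducible hypersurface of $T$. General translates of these meet transversally. Each of the finitely many facial systems defines $D$ general translates of hypersurfaces, possibly empty, in a torus of dimension $D-1$. It therefore has no solution. Under this condition, Bernstein's theorem \cite{Ber} says that the number of intersection points is the mixed volume.
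\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We treat the components as rigid bodies and take their rotations as the unknowns, as is usual in kinematics \cite{Wam}. In the coordinates $x=p_1+\sqrt{-1}\,p_2$ and $y=p_1-\sqrt{-1}\,p_2$, the edge $uv$ has squared length $(x_u-x_v)(y_u-y_v)$. The direct isometries are the maps $(x,y)\mapsto(zx+a,\,z^{-1}y+a')$ with $z\in\C^*$.

By Lemma~\ref{lem:comp}(i), the components of $G$ form a tight decomposition. Its assembly number $\nu$ is finite and positive by Lemma~\ref{lem:assembly}. In the new coordinates, a shape is a pair $\xi,\eta\in\C^{E(B)}$. Define
\[
 L_\xi:=\big\{z\in\C^m:\text{there are $x\in\C^V$, $a\in\C^m$ with $z_i\xi_{iv}=x_v-a_i$ for all $iv\in E(B)$}\big\}.
\]
An assembly of a generic shape $(\xi,\eta)$ determines the rotations $z\in(\C^*)^m$ of the components, and these satisfy
\begin{equation}\label{eq:loops}
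 z\in L_\xi,\qquad z^{-1}\in L_\eta.
\end{equation}
Conversely, as $B$ is connected, each solution of \eqref{eq:loops} determines an assembly up to translation. So $\nu$ is the number of solutions of \eqref{eq:loops} up to scaling.

\begin{lemma}\label{lem:matroid}
For generic $\xi$, the space $L_\xi$ has dimension $g+1$ and its matroid is $N_G$. Ranks in $N_G$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\C^{E(B)}$ by the space of vectors of the form $(x_v-a_i)_{iv}$. Then $\dim Q=g$. Write $q_{iv}\in Q$ for the classes of the unit vectors. They represent the cographic matroid of $B$: a set of them is independent exactly when deleting the corresponding edges leaves $B$ connected.

The space $L_\xi$ is the kernel of the map $\C^m\to Q$ whose $i$th column is $\sum_{v\in V_i}\xi_{iv}q_{iv}$. So its dimension $k$ is at least $m-g=g+1$, and is the same for all generic $\xi$. The solution set of \eqref{eq:loops} is a non-empty one-dimensional intersection of two $k$-dimensional subvarieties of $(\C^*)^m$. Hence $2k-m\le1$. Thus $k=g+1$ and the columns span $Q$.

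Let $J\subseteq[m]$, and expand the wedge product of the columns in $J$ as a polynomial in $\xi$. Different choices of one edge at each $j\in J$ give different monomials. So these columns are independent exactly when some such choice of edges can be deleted without disconnecting $B$. The matroid of the kernel is the dual of the column matroid, and is therefore $N_G$.

The rank of $J$ in the column matroid is the largest size of a common independent set of the cographic matroid of $B$ and a partition matroid. It is found in polynomial time by matroid intersection \cite{Edm}, and duality gives the ranks in $N_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\xi,\eta)$ be a generic shape. Choose a general $\lambda\in\C^m$ whose coordinates are algebraically independent over $\Q(\xi,\eta)$, and put $\eta'_{iv}=\lambda_i\eta_{iv}$. The shape $(\xi,\eta')$ is again generic, and for it \eqref{eq:loops} reads $z\in L_\xi$, $\lambda z^{-1}\in L_\eta$. By Lemmas~\ref{lem:hadamard} and~\ref{lem:matroid} we get $\nu=N_G*N_G$. Lemma~\ref{lem:comp}(ii) gives $\prod_i\tc(G_i)=2^{b(G)}$. Now Lemma~\ref{lem:assembly} yields $2c_2(G)=2^{b(G)}(N_G*N_G)$.
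\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

Fix a subspace $L\subseteq\C^m$ with matroid $N_G$, as provided by Lemma~\ref{lem:matroid}. The count in Lemma~\ref{lem:hadamard} depends only on the matroids, so we may use $L$ for both factors. Since $N_G*N_G>0$, the multiplication map $L\times L\to\C^m$ is dominant. So is the map $L_S\times L_S\to\C^S$, and it is invariant under scaling. Hence
\begin{equation}\label{eq:sparse}
 2\dim L_S\ge|S|+1\qquad\text{for every non-empty }S\subseteq[m].
\end{equation}

We shall find $2^g$ solutions of $xy=\lambda$ close to a general point $(\ell,\ell)$ of the diagonal. For a minimally rigid graph, this point is a framework with all its vertices on a line. Multiplicities of degenerate frameworks were already used for lower bounds in \cite[Section~5]{JO}. The key step is the next lemma, which says that there is no second-order motion at $(\ell,\ell)$, even over $\C$. Its use of generic smoothness resembles the treatment of disc packings with generic radii in \cite{CGT}.

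\begin{lemma}\label{lem:key}
For general $\ell\in L$, every $t\in\C^m$ with $t\ell\in L$ and $t^2\ell\in L$ has all its coordinates equal.
\end{lemma}

\begin{proof}
Fix a partition $[m]=S_1\sqcup\dots\sqcup S_k$ with $k\ge2$. Let $R\subseteq\C^m$ be the $k$-dimensional algebra of vectors that are constant on each part, and let
\[
 Z:=\{(\ell,t)\in L\times R:\ t\ell\in L,\ t^2\ell\in L,\ \text{$t$ takes $k$ distinct values}\}.
\]
There are finitely many partitions, so it suffices to show that the projection $Z\to L$ is not dominant. Suppose that it is. By generic smoothness, some irreducible component of $Z$ has a smooth point $(\ell,t)$ whose tangent space maps onto $L$. Differentiating the two conditions shows that for every $x\in L$ there is an $s\in R$ with
\begin{equation}\label{eq:tangent}
 tx+s\ell\in L,\qquad t^2x+2ts\ell\in L.
\end{equation}
Consider the subspace
\[
 \U:=(L\oplus L)+\{(s\ell,\,2ts\ell):s\in R\}\subseteq\C^m\oplus\C^m.
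\]
The elements $s=1$ and $s=t$ of $R$ are linearly independent, and both give vectors in $L\oplus L$. Therefore
\begin{equation}\label{eq:upper}
 \dim\U\le2(g+1)+k-2=m+k-1.
\end{equation}

We claim that $\U$ is invariant under the linear map
\[
 \Theta(x,y):=\big(2tx-\tfrac12y,\ 2t^2x\big).
\]
For $x\in L$ we have $\Theta(x,0)=2(tx,t^2x)\in\U$ by \eqref{eq:tangent}. For $y\in L$ we have $\Theta(0,y)=(-\tfrac12y,0)\in\U$. For $s\in R$ we have $\Theta(s\ell,2ts\ell)=(s'\ell,2ts'\ell)$ with $s'=ts\in R$. This proves the claim.

On the $i$th pair of coordinates, $\Theta$ acts by a $2\times2$ matrix with trace $2t_i$ and determinant $t_i^2$. Its only eigenvalue is $t_i$. So the generalised eigenspaces of $\Theta$ are the spaces $\C^{S_j}\oplus\C^{S_j}$. An invariant subspace is the direct sum of its projections to the generalised eigenspaces. Since $\U\supseteq L\oplus L$, inequality \eqref{eq:sparse} gives
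\[
 \dim\U\ge\sum_{j=1}^k2\dim L_{S_j}\ge\sum_{j=1}^k(|S_j|+1)=m+k.
\]
This contradicts \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Theorem~\ref{thm:main} we must show that $2^g\le N_G*N_G\le\binom{2g}{g}$. This is clear for $g=0$, so let $g\geq1$.

Choose $\ell$ as in Lemma~\ref{lem:key} and with no zero coordinate, which is possible by \eqref{eq:sparse}. Let $L_0=\{v\in L:v_1=0\}$. The map
\[
 \psi\colon L_0\to\C^m/\ell L,\qquad v\mapsto v^2,
\]
is a homogeneous quadratic map between spaces of dimension $g$. If $\psi(v)=0$, then Lemma~\ref{lem:key} applies to $t=v\ell^{-1}$. Since $t_1=0$, it gives $v=0$. By B\'ezout's theorem, a general fibre of $\psi$ therefore has $2^g$ points.

For $\varepsilon\in\C$, define a map between spaces of dimension $m$ by
\[
 F_\varepsilon\colon L\times L_0\to\C^m,\qquad F_\varepsilon(u,v)=2\ell u-v^2+\varepsilon^2u^2.
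\]
The fibre of $F_0$ over $\theta$ is in bijection with the fibre of $\psi$ over the class of $-\theta$. So a general $\theta_0$ is a regular value of $F_0$ with $2^g$ preimages. By the implicit function theorem, $F_\varepsilon(u,v)=\theta$ has $2^g$ distinct solutions near these whenever $\varepsilon$ is small and $\theta$ is near $\theta_0$. Fix a small $\varepsilon\ne0$. For each solution put
\[
 x=\ell+\varepsilon v+\varepsilon^2u,\qquad y=\ell-\varepsilon v+\varepsilon^2u.
\]
These are $2^g$ distinct pairs in $L\times L$ with $xy=\ell^2+\varepsilon^2\theta$. Each has $x_1=y_1$, and this value is close to $\ell_1\ne0$. So no two of them differ by a scaling. As $\theta$ varies, $\ell^2+\varepsilon^2\theta$ fills a Euclidean open set, which contains general points. Lemma~\ref{lem:hadamard} now gives $N_G*N_G\ge2^g$.

For the upper bound, the solutions counted in Lemma~\ref{lem:hadamard} are isolated common zeros of the $2g$ bilinear forms $\lambda_1x_iy_i-\lambda_ix_1y_1$, $2\le i\le m$, on $\mathbb P(L)\times\mathbb P(L)\cong\mathbb P^g\times\mathbb P^g$. By the bihomogeneous B\'ezout theorem there are at most $\binom{2g}{g}$ of them.

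Sharpness was shown in Example~\ref{ex:sharp}. A minimally rigid graph has $b(G)=0$ and $g=n-2$, which gives the last statement.
\end{proof}

\section{Proof of Theorem~\ref{thm:complexity}}\label{sec:complexity}

\subsection{The algorithm}

The following recursion is a form of those in \cite{CGG,Flip}.

\begin{lemma}\label{lem:recursion}
Let $M,M'$ be matroids on a non-empty finite set $S\subset\mathbb N$, and let $e=\max S$. If either has a loop, then $M*M'=0$. Otherwise
\[
 M*M'=\sum_{P\sqcup P'=S-e}h(M,M',P)\,h(M',M,P'),
\]
where
\[
 h(M,M',P)=\begin{cases}
 1&\text{if }P=\emptyset,\\
 (M|P)*\big(M'/(S\setminus P)\big)&\text{if }e\in\cl_M(P),\\
 0&\text{otherwise.}
 \end{cases}
\]
\end{lemma}

\begin{proof}
A matroid with a loop has no flag. Assume there are no loops, and let $(\F,\F')$ be a pair of flags whose intersection graph is a tree. Deleting the edge $e$ leaves two trees. Let $P$ be the edge set of the one containing the $\F$-block of $e$, and $P'$ that of the other.

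The paths through $e$ satisfy the parity condition exactly when, in $\F$, the blocks inside $P+e$ precede those inside $P'$ and, in $\F'$, the blocks inside $P'+e$ precede those inside $P$. This says that $\F$ is a flag of $M|(P+e)$ followed by a flag of $M/(P+e)$, and likewise for $\F'$. Conversely, all such concatenations are flags.

The remaining conditions concern the two trees separately. The first tree involves only the flags of $M|(P+e)$ and $M'/(S\setminus P)$. If $P=\emptyset$, there is one choice for them. Otherwise the block of $e$ must contain a further element, which forces $e\in\cl_M(P)$. In that case, erasing $e$ is a bijection from the flags of $M|(P+e)$ in which $e$ shares its block to the flags of $M|P$; its inverse takes closures. So there are $h(M,M',P)$ choices for the first tree, and by symmetry $h(M',M,P')$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(i) and of membership in \#P]
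Starting from $(N_G,N_G)$, the recursion meets only pairs $(N_G/X\setminus Y,\ N_G/Y\setminus X)$ for disjoint $X,Y\subseteq[m]$. We evaluate each pair once and store the result. The number of terms is at most $\sum_{X,Y}2^{m-|X|-|Y|}=4^m$, and by Lemma~\ref{lem:matroid} each takes polynomial time. Theorem~\ref{thm:main} then gives $c_2(G)$.

If $m\ge3$, the two flags of a good pair are different, since equal flags have a disconnected intersection graph. So $c_2(G)$ counts the objects consisting of a binary string of length $b(G)$ and an unordered good pair of flags of $N_G$. If $m=1$ and $n\geq3$, it counts the binary strings of length $b(G)-1$. These objects can be recognised in polynomial time.
\end{proof}

\subsection{Hardness}

We reduce from computing the number $\PM(\Gamma)$ of perfect matchings of a bipartite graph $\Gamma$ with classes $U,W$ and edge set $A$. This problem is \#P-hard \cite{Val}. Under \#ETH there is a $\delta>0$ for which it cannot be solved in time $O(2^{\delta|A|})$ \cite[Section~1.4]{Cur}. Mixed volumes and permanents have been used before as upper bounds for $c_2$ \cite{ST,BES}. Our construction is designed to make such a count exact.

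We may assume that $\Gamma$ has a perfect matching and that each $j\in W$ has degree $2$ or $3$. Indeed, a vertex of degree $1$ can be deleted together with its neighbour. A vertex $j$ of degree at least $4$ can be split into two vertices, one of which receives two of its edges, and these are then joined to a common new vertex of $U$. These steps preserve $\PM(\Gamma)$, and altogether increase the size by at most a constant factor. Let $A_j$ be the set of edges at $j$.

For a vector $\mathbf k=(k_a)_{a\in A}$ of positive integers, we first describe a system of \emph{rotors} and \emph{links}. A link is either a \emph{bar}, which joins two rotors, or a \emph{tripod}, which joins three.
\begin{itemize}
\item There is one rotor for each element of $U\sqcup A$.
\item For each $a=ij\in A$ with $i\in U$, the rotors $i$ and $a$ are joined by a path of $k_a$ bars through $k_a-1$ further rotors.
\item For each $j\in W$, one link joins the rotors in $A_j$.
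\end{itemize}
There are $D=|U|+\sum_ak_a$ rotors, and equally many links.

The graph $G_{\mathbf k}$ is built as follows. Each rotor has a \emph{pivot} vertex, and a separate \emph{port} vertex for each of its links. On the vertices of each rotor, and on the set of all pivots, we place a graph grown from an edge by adding vertices of degree two. We call these graphs \emph{bodies}, and the last one the \emph{base}. A bar is an edge between its two ports. A tripod is a new vertex adjacent to its three ports.

If there are $q$ ports and $q'$ tripods, then $G_{\mathbf k}$ has $D+q+q'$ vertices and
\[
 (2D-3)+(2q-D)+(D-q')+3q'=2(D+q+q')-3
\]
edges. So the bodies and the remaining single edges form a tight decomposition. Let $\nu_{\mathbf k}$ be its assembly number.

\begin{lemma}\label{lem:poly}
There is a multilinear polynomial $\Phi$ in variables $(t_a)_{a\in A}$, with non-negative coefficients and depending only on $\Gamma$, such that $\nu_{\mathbf k}=\Phi\big((2^{k_a}-1)_{a\in A}\big)$ for all $\mathbf k$. The coefficient of $\prod_at_a$ in $\Phi$ is $2^{|A|-|W|}\PM(\Gamma)$.
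\end{lemma}

\begin{proof}
\emph{Step 1: a mixed volume.} Take a generic shape and hold the base fixed. Each rotor $u$ turns about its pivot $(x_u,y_u)$, with a parameter $z_u\in\C^*$. Each of its ports is then at a point $(x_u+\rho z_u,\ y_u+\rho'z_u^{-1})$, where the constants $\rho,\rho'$ belong to that port. For a bar, let $Y\subset T=(\C^*)^D$ be the hypersurface on which its ports are at the prescribed distance. For a tripod, let $Y\subset T\times\C^2$ also record a position of the central vertex at the three prescribed distances. As the lengths are generic, each $Y$ has pure dimension $D-1$. The assemblies are the points of the fibre product of these $D$ sets over $T$.

Turn every port separately about its pivot, replacing $(\rho,\rho')$ by $(\tau\rho,\tau^{-1}\rho')$ for a new transcendental $\tau$. The shape remains generic. Since no port is shared by two links, this translates the sets $Y$ by independent general elements of $T$. By Lemma~\ref{lem:bernstein}, $\nu_{\mathbf k}$ is the mixed volume of the Newton polytopes of the links.

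\emph{Step 2: the polytopes.} For rotors $u,v$ and $t\geq0$, put
\[
 Z_t(u,v):=t[0,e_u]+t[0,e_v]+[e_u,e_v].
\]
A bar between $u$ and $v$ has the equation
\[
 (x_u-x_v+\rho_1z_u-\rho_2z_v)(y_u-y_v+\rho_1'z_u^{-1}-\rho_2'z_v^{-1})=\lambda.
\]
Its Newton polygon has the vertices $\pm e_u$, $\pm e_v$ and $\pm(e_u-e_v)$. It is a translate of $Z_1(u,v)$, and has width $2$ in both coordinates.

The polytope of a tripod lies in the coordinates of its three rotors. It is the same for all tripods up to translation, because their generic parameters are conjugate under field automorphisms. Its width in one coordinate is the number of solutions when the other two rotors are in general position. There are then two positions for the central vertex. For each of them the remaining port lies on two circles with generic radii, whose centres have non-zero squared distance. So the width is $4$.

Thus the polytope $P_j\subset\R^{A_j}$ of the link at $j\in W$ has width $2^{|A_j|-1}$ in each of its coordinates.

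\emph{Step 3: shortening the paths.} Suppose that the coordinate $v$ occurs in only two polytopes, $Z_t(u,v)$ and $Z_1(v,w)$. Expand both into segments, and eliminate $v$ by \eqref{eq:project}. This leaves the other polytopes unchanged. The table shows the direction of the segment that remains; an entry $0$ means that the term vanishes.
\[
\begin{array}{cc|ccc}
\text{weight}&&e_w&e_v&e_v-e_w\\\hline
t&e_u&0&e_u&e_u\\
t&e_v&e_w&0&e_w\\
1&e_u-e_v&e_w&e_u&e_u-e_w
\end{array}
\]
So the two polytopes can be replaced by $Z_{2t+1}(u,w)$. By induction, a path of $k$ bars from $i$ to $a$ can be replaced by $Z_{2^k-1}(i,a)$. The first claim therefore holds with
\[
 \Phi:=\MV\big((Z_{t_a}(i,a))_{a=ij\in A},\ (P_j)_{j\in W}\big),
\]
the mixed volume being taken in $\R^{U\sqcup A}$.

\emph{Step 4: the top coefficient.} The coefficient of $\prod_at_a$ is
\begin{equation}\label{eq:top}
 \MV\big(([0,e_i]+[0,e_a])_{a=ij\in A},\ (P_j)_{j\in W}\big).
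\end{equation}
Expand it as a sum over the set $A'\subseteq A$ of edges $a=ij$ for which the segment $[0,e_i]$ is chosen. A term vanishes unless $A'$ has exactly one edge at each $i\in U$. In that case, by \eqref{eq:project}, it is the mixed volume of the projections of the $P_j$ to $\R^{A'}$. This vanishes unless $A'$ meets every $A_j$, that is, unless $A'$ is a perfect matching. For a perfect matching the projections are coordinate segments, and the term is $\prod_j2^{|A_j|-1}=2^{|A|-|W|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(ii) and (iii)]
As $\PM(\Gamma)>0$, we have $\nu_{\mathbf k}>0$. By Lemma~\ref{lem:assembly} and the edge count, $G_{\mathbf k}$ is minimally rigid. A body with $r$ vertices has $\tc=2^{r-2}$, so $c_2(G_{\mathbf k})$ is $\nu_{\mathbf k}$ times a known power of $2$.

We recover the top coefficient of $\Phi$ by Curticapean's block interpolation \cite{Cur}. Divide $A$ into $\lceil|A|/s\rceil$ groups of size at most $s$, and identify the variables within each group. The resulting polynomial has degree at most $s$ in each variable, and the same top coefficient. It is determined by the values $\nu_{\mathbf k}$ with $\mathbf k\in[s+1]^A$ constant on the groups. This requires $(s+1)^{\lceil|A|/s\rceil}$ realisation numbers of graphs with $O(s|A|)$ vertices. The interpolation takes time polynomial in $|A|$ and the number of values.

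Taking $s=|A|$ gives a polynomial-time Turing reduction, which proves (ii). For (iii), note that minimally rigid graphs have $m=2n-3$, and that $\log(s+1)/s\to0$. Given any $\delta>0$, an algorithm with running time $2^{o(m)}n^{O(1)}$ and a large constant $s$ would compute $\PM(\Gamma)$ in time $O(2^{\delta|A|})$. This contradicts \#ETH.
\end{proof}

\section{Spherical realisations and higher dimensions}\label{sec:other}

\subsection{Spherical realisation numbers and PSD matrix completions}

Let $c_d^\circ(G)$ be the realisation number on the complex unit sphere of dimension $d$. The same graphs are rigid there as in $\C^d$, and $c_d(G)\le c^\circ_d(G)$ \cite{DG}. So the lower bound of Theorem~\ref{thm:bound} also holds for $c_2^\circ$. By \cite[Section~4.2]{DGSTW}, $c^\circ_2(G)$ is the number of complex completions of a generic rank-3 partial PSD matrix whose known entries are the diagonal and the edges of $G$. The next result therefore applies to that count as well.

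\begin{proposition}\label{prop:sphere}
Computing $c_2^\circ$ for minimally rigid graphs is \#P-hard.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:assembly} holds on the sphere with the same proof, the direct isometries being $SO(3,\C)$. We apply it to $G_{\mathbf k}$ with all $k_a=1$. Let $o_u$ be the pivot of the rotor $u$, and let $n_u^+,n_u^-$ be isotropic vectors spanning $o_u^\perp$. A port of $u$ is at a point $\gamma o_u+\rho z_un_u^++\rho'z_u^{-1}n_u^-$. Step~1 of Lemma~\ref{lem:poly} is unchanged. So is the width of a tripod, since two generic circles again meet in two points.

A bar prescribes the inner product of two ports. In its equation, the coefficients of the four monomials $z_u^{\pm1}z_v^{\pm1}$ are non-zero, because distinct isotropic lines in $\C^3$ are never orthogonal. So its Newton polygon is a translate of $2[0,e_u]+2[0,e_v]$. The evaluation of \eqref{eq:top} used only the widths of the $P_j$. Hence the spherical assembly number is $2^{2|A|-|W|}\PM(\Gamma)$. A body with $r$ vertices again contributes $2^{r-2}$, so $c_2^\circ(G_{\mathbf k})$ is $\PM(\Gamma)$ times a known power of $2$.
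\end{proof}

\subsection{Higher dimensions}

Let $I_G\subseteq\C^{E}$ be the Zariski closure of the set of squared edge length vectors of realisations of $G=(V,E)$ in $\C^d$. It is irreducible of dimension $r_d(G)$. If $G$ is $d$-rigid, every realisation equivalent to a generic one is congruent to a generic one, and is determined up to congruence by all its pairwise distances \cite[Section~2]{DNS}. Hence $c_d(G)$ is the degree of the projection $I_{K_V}\to I_G$.

The next proof uses the product structure of $I_G$, as in \cite{DGSTW}, but needs no decomposition map. It refines the divisibility $c_d(G)\mid c_d(H)$ proved in \cite{DNS}.

\begin{proof}[Proof of Theorem~\ref{thm:high}(i)]
The edges of $H$ span the rigidity matroid of $G$, and there are $r_d(G)$ of them. So $H$ is minimally $d$-rigid. The inclusion $I_G\subseteq\prod_iI_{G_i}$ is an equality, since both sides are irreducible of the same dimension. Let $\delta_i$ be the degree of the projection $I_{G_i}\to I_{H_i}$. Then $I_G\to I_H$ has degree $\prod_i\delta_i$, and so $c_d(H)=c_d(G)\prod_i\delta_i$.

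By minimality, $r_d(G_i+F_i)=r_d(G_i)+|F_i|$. So $I_{G_i+F_i}=I_{G_i}\times\C^{F_i}$, and the same argument gives $c_d(H_i+F_i)=c_d(G_i+F_i)\,\delta_i$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}(ii)]
The \emph{cone} $CG$ is obtained by joining a new vertex to all vertices of $G$. If $G$ is minimally $d$-rigid, then $CG$ is minimally $(d+1)$-rigid \cite{Whi}, and $c_{d+1}(CG)=c^\circ_{d+1}(CG)=c^\circ_d(G)$ \cite[Theorems~1.2 and~5.2]{DG}. Write $\widehat H$ for the $(d-3)$-fold cone of $H$. By Proposition~\ref{prop:sphere}, it is \#P-hard to compute $c_d(\widehat H)$ for minimally 3-rigid graphs $H$ with at least four vertices. This proves the first claim.

Let $O$ be the graph on six disjoint pairs $h_1,\dots,h_6$ whose edges are those of the cliques $h_k\cup h_{k+1}$, with indices modulo $6$. It has $12$ vertices and $30$ edges. It is a ring of six hinged tetrahedra, and six generic lines in 3-space have independent Pl\"ucker vectors. So $O$ is minimally 3-rigid.

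Given $H$ as above, we attach one copy of $O$ for every ordered pair $(e,f)$ of disjoint edges of $H$. We identify $h_1$ with $e$ and $h_6$ with $f$, and omit the four edges of $O$ between $h_1$ and $h_6$. Afterwards we extend each of the five remaining tetrahedra of each copy to a $K_5$, using a new vertex. Call the result $H'$.

We first follow these steps in the $(d-3)$-fold cones. Each copy of $\widehat O$ is attached to a minimally $d$-rigid graph along a set $X$ of $d+1$ vertices, and brings $8$ new vertices and $8d$ new edges. Give all edges algebraically independent squared lengths. In any realisation of the old graph with these lengths, the squared distances within $X$ are algebraically independent over $\Q$, and algebraic over the old lengths. Together with the new lengths they form generic lengths for $\widehat O$. As $X$ is a non-degenerate simplex, the realisation has exactly $c_d(\widehat O)$ extensions. So the new graph is minimally $d$-rigid, and $c_d$ has been multiplied by the constant $c_d(\widehat O)$. Joining a new vertex to a clique of size $d+1$ does not change $c_d$. Therefore $c_d(\widehat H)$ can be read off from $c_d(\widehat{H'})$.

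The graph $H$ has minimum degree at least $3$, so each of its edges is disjoint from another. Hence every edge of $H'$ lies in a $K_5$, and every edge of $\widehat{H'}$ lies in a $K_{d+2}$. So $\widehat{H'}$ is redundantly $d$-rigid.

Finally, delete at most three vertices from $H'$. Each copy of $O$ loses at most one whole pair $h_k$, so each of its surviving vertices is still connected to a surviving vertex of $H$. Two non-adjacent surviving vertices of $H$ lie on disjoint edges $e,f$. One of the two copies attached to $e$ and $f$ loses no whole pair, and it connects them. Thus $H'$ is 4-connected, and $\widehat{H'}$ is $(d+1)$-connected.
\end{proof}

\end{document}
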